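\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\Sub}{\mathrm{\#Sub}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}
\newcommand{\pclaim}[1]{\medskip\noindent{\bf Proof of Claim #1.}}
\newcommand{\eclaim}{\hfill$\diamond$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Approximately counting subgraphs from a hereditary class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a class $\cH$ of graphs, the problem $\Sub(\cH)$ asks for the number of
copies of a given pattern $H\in\cH$ in a given graph $G$. Curticapean and Marx
proved that exact counting is hard unless $\cH$ has bounded vertex-cover number
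[FOCS'14]. Approximation reaches further: Arvind and Raman gave a fixed
parameter tractable randomised approximation scheme (FPTRAS) for every $\cH$ of
bounded treewidth [ISAAC'02]. Whether bounded treewidth is also necessary is a
long-standing question.

We settle this question for all hereditary classes. Assuming FPT $\ne$ W[1]
under randomised parameterised reductions, a recursively enumerable class $\cH$
closed under induced subgraphs has an FPTRAS if and only if it has bounded
treewidth. In particular, the lower bound covers classes, such as that of
layered wheels, that contain no large clique, biclique or wall.
\end{abstract}

\section{Introduction}

The subgraph isomorphism problem asks whether a graph $H$, the \emph{pattern},
occurs as a subgraph of a graph $G$, the \emph{host}. Its counting version asks
for the number of occurrences. The pattern is usually small, so its size is
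taken as the parameter, and one would like to know which classes $\cH$ of
patterns make these problems fixed-parameter tractable.

The decision problem is tractable if $\cH$ has bounded treewidth, by the colour
coding of Alon, Yuster and Zwick~\cite{AYZ}. Grohe~\cite{Grohe} conjectured the
converse, and his classification of homomorphism problems proves it for classes
of cores. Patterns that fold onto small graphs are much harder to handle.
Lin~\cite{Lin} proved hardness for bicliques, and Chen, Grohe and Lin~\cite{CGL}
for grids and walls. A standard setting for classifications in this area is that
of \emph{hereditary} classes, those closed under induced subgraphs. Jansen and
Marx~\cite{JM} determined which of them can be detected in randomised polynomial
time.

Exact counting is fully understood. Flum and Grohe~\cite{FG} showed that
counting paths and cycles is \#W[1]-hard, and Curticapean and Marx~\cite{CM}
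extended this to every class of unbounded vertex-cover number.

For approximate counting, Arvind and Raman~\cite{AR} gave an FPTRAS for every
class of bounded treewidth. The converse is recorded as open by, for example,
Bressan and Roth~\cite{BR}. Lower bounds are known for the classes with a hard
decision problem mentioned above, and for several neighbouring problems.
Meeks~\cite{Meeks} treated the version in which the host is coloured and only
colourful copies count. Bulatov and \v{Z}ivn\'y~\cite{BZ} treated homomorphisms
from classes that contain all grids with certain pendant fans, which includes
the minor-closed classes of unbounded treewidth. Opler~\cite{Opler} treated
permutation patterns.

\paragraph*{Our Contribution}
We prove the converse of the theorem of Arvind and Raman for every recursively
enumerable hereditary class. If such a class has unbounded treewidth, then the
number of copies cannot be approximated in fixed-parameter time, even within a
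factor that is an arbitrary computable function of the pattern.

Following Grohe~\cite{Grohe}, we encode a clique on a grid inside the pattern.
The encoding works only if the vertices of the pattern go where they are meant
to go. As in~\cite{BZ}, we do not try to forbid the other maps. We attach
gadgets to the pattern and weight the host so that the intended maps outnumber
them. Two difficulties arise. First, the host must have size $n^{O(1)}$ with an
exponent independent of the pattern, so one misplaced vertex can be charged only
a fixed power of $n$. Second, we can delete vertices of the pattern but not
edges. Hereditary classes of unbounded treewidth need not contain any of the
usual obstructions, as the layered wheels of Sintiari and Trotignon~\cite{ST}
show; see also~\cite{ABBT}. Our grid and our gadgets therefore come with an
unbounded number of unwanted edges.

The proof has two parts. We first construct a random host in which the paths
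formed by the low-degree vertices of the pattern act as constraints on a
colouring of its high-degree vertices. We then show that every sparse hereditary
class of unbounded treewidth contains patterns that are \emph{locked}: up to
errors that are paid for, these constraints force one particular colouring, from
which a large grid can be read off. Colours are spelled out by the lengths of
short paths, and are passed on through the pattern with enough redundancy that
errors do not multiply.

\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$.

\subsection{Graphs and Embeddings}

Graphs are finite and simple. For a set $P$ of vertices, $N(P)$ is the set of
vertices outside $P$ with a neighbour in $P$. Disjoint sets are
\emph{anticomplete} if no edge joins them. An \emph{embedding} of $H$ into $G$
is an injective map $V(H)\to V(G)$ that sends edges to edges. The number of
embeddings is the number of copies times the number of automorphisms of $H$, so
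we may count either.

\subsection{Treewidth and Induced Minors}

An \emph{induced minor} is obtained by deleting vertices and contracting edges.
A \emph{wall} is a hexagonal grid. Every graph of large treewidth has a
subdivision of a large wall as a subgraph~\cite{RS}. The next fact follows by
pulling back a tree decomposition. It applies in particular when $F'$ arises
from $F$ by identifying disjoint sets of at most $c$ vertices.

\begin{observation}\label{obs:cong}
Suppose that the vertices of $F$ are assigned nonempty connected sets in $F'$,
that the sets of adjacent vertices intersect or are joined by an edge, and that
no vertex of $F'$ is in more than $c$ sets. Then $\tw(F)+1\le c(\tw(F')+1)$.
\end{observation}

An \emph{$(s,l)$-constellation} consists of an independent set of $s$ vertices
and $l$ pairwise anticomplete induced paths disjoint from it, such that each of
the $s$ vertices has a neighbour on each path. We rely on four structural
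results.

\begin{theorem}\label{thm:structure}
For all $s,t,l$ there is $w$ such that the following hold.
\begin{enumerate}
\item[(a)] {\rm\cite[Lemma~3.6]{AAKST}} A graph with the $(w\times w)$-grid as
an induced minor has an induced subgraph that is a subdivision of the
$(s\times s)$-wall or the line graph of one.
\item[(b)] {\rm\cite{Korhonen}} The same conclusion holds for a graph of maximum
degree at most $t$ and treewidth at least $w$.
\item[(c)] {\rm\cite[Theorem~1.3]{CHS}} A graph with $K_{w,w}$ as an induced
minor has the $(t\times t)$-grid as an induced minor or an $(s,l)$-constellation
as an induced subgraph.
\item[(d)] {\rm\cite{AACHS,Bonnet}} A graph of treewidth at least $w$ with no
$K_{t,t}$ subgraph and no $(t\times t)$-grid induced minor has a subgraph that
is a subdivision of $K_s$, in which each subdivided edge is an induced path of
length at least $l$.
\end{enumerate}
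\end{theorem}

\subsection{Bounded Expansion}

Given a linear order on the vertices of a graph, $u$ is \emph{weakly
$\rho$-reachable} from $v$ if $u$ is the largest vertex on some $v$--$u$ path of
length at most $\rho$. Dvo\v{r}\'ak~\cite{Dvorak} showed that the classes in the
next theorem have bounded expansion. The three listed properties are standard
consequences~\cite{NO,Zhu}.

\begin{theorem}\label{thm:sparse}
Consider the graphs that exclude, as induced subgraphs, a fixed clique, a fixed
biclique, and all subdivisions of a fixed graph.
\begin{enumerate}
\item[(a)] They have orientations of bounded out-degree.
\item[(b)] For every $\rho$, they have vertex orders in which boundedly many
vertices are weakly $\rho$-reachable from any vertex.
\item[(c)] For every $\rho$ there is $s$ such that, for every $D$, every
sufficiently large set of vertices of such a graph $F$ contains $D$ vertices
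that are pairwise at distance greater than $\rho$ in $F-S$, for some set $S$ of
at most $s$ other vertices.
\end{enumerate}
\end{theorem}

\section{Counting Subgraphs}

\subsection{Exact Counting}

For a class $\cH$ of graphs we consider the following problem.

\begin{description}\itemsep-3pt
\item[Name:] $\Sub(\cH)$
\item[Input:] A graph $H\in\cH$ and a graph $G$.
\item[Parameter:] $|V(H)|$.
\item[Output:] The number of subgraphs of $G$ isomorphic to $H$.
\end{description}

For recursively enumerable $\cH$, it is solvable in polynomial time if $\cH$ has
bounded vertex-cover number and is \#W[1]-hard otherwise~\cite{CM}. Our
reduction starts from the following W[1]-hard problem~\cite{FHRV}.

\begin{description}\itemsep-3pt
\item[Name:] \textsc{Multicoloured Clique}
\item[Input:] A graph $G$ partitioned into independent sets $V_1,\dots,V_k$.
\item[Parameter:] $k$.
\item[Output:] Whether $G$ has a clique of size $k$.
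\end{description}

\subsection{Approximate Counting}

An \emph{FPTRAS} for $\Sub(\cH)$ receives $H$, $G$ and $\varepsilon\in(0,1)$. It
runs in time $f(H)\cdot\mathrm{poly}(|V(G)|,1/\varepsilon)$ for a computable
$f$, and with probability at least $3/4$ it returns the answer up to relative
error $\varepsilon$.

\begin{theorem}[\cite{AR}]\label{thm:AR}
If $\cH$ has bounded treewidth, then $\Sub(\cH)$ has an FPTRAS.
\end{theorem}

We call $\Sub(\cH)$ \emph{weakly approximable} if, for some computable $g$, a
randomised fixed-parameter algorithm returns the answer up to a factor $g(H)$
with probability at least $3/4$.

\subsection{Main Result}

The proof is organised around locked patterns, which we now define. Fix integers
$\Delta\ge2$, $r\ge0$ and $R\ge1$. A vertex of $H$ is \emph{light} if its degree
is at most $\Delta$, and \emph{heavy} otherwise. Suppose that the light vertices
induce a disjoint union of paths, called \emph{segments}. A \emph{link} is a
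segment or an edge with two heavy ends. Each link has a \emph{length} and a
\emph{scope}.
\begin{itemize}
\item An edge has length $0$, and its scope consists of its ends.
\item A segment $P$ has length $\min(|P|,R)$, where $|P|$ counts vertices. Its
scope is $N(P)$ if $|N(P)|\le r$, and is the set of heavy neighbours of the ends
of $P$ otherwise.
\end{itemize}
Scopes have at most $\bar r=\max(r,2\Delta)$ vertices. The \emph{link graph}
$\Lambda(H)$ has the heavy vertices as its vertices, two being adjacent if they
lie in a common scope.

An \emph{$m$-grid} is a subgraph $\Theta$ of $\Lambda(H)$ of maximum degree at
most $4$, partitioned into connected \emph{cells} indexed by $[m]^2$, such that
two cells are joined in $\Theta$ exactly when their indices are adjacent in the
$(m\times m)$-grid. The \emph{role} of an ordered pair $(u,v)$ of neighbours in
$\Lambda(H)$ is the index of the cell of $v$ minus that of $u$ if $uv$ is an
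edge of $\Theta$. Otherwise the role is ``none''.

Let $\chi^*$ map the heavy vertices onto a set $\Gamma$ of \emph{colours}, and
let $p:\Gamma\to\{0,\dots,C\}$ assign \emph{prices}. For any map $\chi$ from the
heavy vertices to $\Gamma$, put $p(\chi)=\sum_vp(\chi(v))$. The \emph{type} of a
link under $\chi$ is its length together with the multiset of colours on its
scope. The types that occur under $\chi^*$ are \emph{true}. Let $Z(\chi)$ be the
set of vertices on which $\chi$ and $\chi^*$ differ, and let $J(\chi)$ be the
set of links whose type under $\chi$ is not true.

We say that $H$ is \emph{$(C,m)$-locked} if $\Delta,r,R\le C$, $\chi^*$, $p$ and
an $m$-grid $\Theta$ can be chosen so that
\begin{enumerate}
\item[(L1)] the role of $(u,v)$ depends only on $(\chi^*(u),\chi^*(v))$, and
\item[(L2)] $|Z(\chi)|\le p(\chi)-p(\chi^*)+C|J(\chi)|$ for every $\chi$.
\end{enumerate}
This property is decidable. We can now state our theorem.

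\begin{theorem}[\textbf{Main}]\label{thm:main}
Suppose that FPT $\ne$ W[1] under randomised parameterised reductions. For a
recursively enumerable hereditary class $\cH$ of graphs, the following are
equivalent:
\begin{enumerate}
\item $\cH$ has bounded treewidth.
\item $\Sub(\cH)$ has an FPTRAS.
\item $\Sub(\cH)$ is weakly approximable.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:AR} gives ``(1) $\Rightarrow$ (2)'', and ``(2) $\Rightarrow$
(3)'' holds by definition. It remains to prove ``(3) $\Rightarrow$ (1)''.
Sections~\ref{sec:host} and~\ref{sec:weights} reduce \textsc{Multicoloured
Clique} to approximately counting a locked pattern. Section~\ref{sec:easy} finds
locked patterns in classes with large grids or bicliques as induced minors.
Sections~\ref{sec:gadgets}--\ref{sec:lock} find them in the remaining sparse
classes, and Section~\ref{sec:end} combines the cases.

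\subsection{Construction}\label{sec:host}

Let $G,V_1,\dots,V_k$ be an instance of \textsc{Multicoloured Clique} with $n$
vertices, let $m=k^2$, and let $H$ be $(C,m)$-locked. We write $f$ for any
quantity bounded by a computable function of $H$ and $C$. By adding isolated
vertices we may assume that $n$ is a power of two and is larger than any given
such quantity. Put
\begin{gather*}
h=11C+1,\quad \sigma=h+3,\quad L_0=11(C+\bar r),\quad \kappa=\sigma+L_0,\quad
\beta=R^2+\bar r+r+1,\\
C'=\sigma(\bar r+1)+\kappa\beta+2\kappa R(R+1),\qquad L=(2\Delta+2)(C'+L_0),
\end{gather*}
and for $0\le\delta\le\Delta+1$ put
\[
s_\delta=2L(\Delta+1-\delta),\qquad h_\delta=L\big((\Delta+1)^2-\delta^2\big).
\]
All these numbers are bounded in terms of $C$.

A \emph{value} is a pair $(y,z)$ of equal or adjacent vertices of $G$. Let $\cV$
be the set of values. An ordered pair of values $(y,z),(y',z')$ \emph{respects}
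\begin{itemize}
\item the role $(0,0)$ if they are equal;
\item the role $(0,1)$ if $y'=y$ and the part of $z'$ cyclically follows that of
$z$;
\item the role $(1,0)$ if $z'=z$ and the part of $y'$ cyclically follows that of
$y$.
\end{itemize}
All other roles are always respected.

The host $\widehat G$ has \emph{big} and \emph{small} vertices.
\begin{itemize}
\item For each colour $\gamma$ and each value there are $n^{h-11p(\gamma)}$ big
vertices with this colour and value. Thus there are at most $n^\sigma$ big
vertices. A set $S$ of them is \emph{$\ell$-admissible} if $\ell$ and the
colours on $S$ form a true type, and the values of any two members respect the
role that (L1) associates with their colours. Two big vertices are adjacent if
they form a $0$-admissible set.
\item Let $\ell\in[R]$ and $\eta\in\{0,1\}$. Let $S$ be $\ell$-admissible, with
$|S|\le r$ if $\eta=0$ and $|S|\le2\Delta$ if $\eta=1$. For each such triple
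there are $n^{\kappa(\beta-\ell^2-|S|-(r+1)\eta)}$ \emph{blobs} with data
$(\ell,\eta,S)$.
\item Consider a blob with data $(\ell,\eta,S)$, an integer
$0\le\delta\le\Delta$, and a set $I$ of at most $\delta$ big vertices. We
require $I\subseteq S$ if $\eta=0$ or $\delta-|I|\le1$. The blob contains
$n^{h_\delta-s_\delta|I|+2\kappa\ell}$ small vertices with data $(\delta,I)$.
Their big neighbours are exactly the members of $I$.
\item Two small vertices of the same blob, with data $(\delta,I)$ and
$(\delta',I')$, are joined with probability $n^{-s_\delta-s_{\delta'}}$,
independently of all other pairs.
\end{itemize}
There are no other edges. The graph $\widehat G$ can be sampled in time
$f\cdot n^{O(1)}$, with an exponent that depends only on $C$.

\subsection{Weights of Embeddings}\label{sec:weights}

Consider the embeddings of $H$ into the host with all its random edges present.
The \emph{weight} of such an embedding is the probability that it survives in
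$\widehat G$. The total weight is the expected number of embeddings into
$\widehat G$.

Given an embedding, let $\delta(v)=\Delta+1$ if $v$ goes to a big vertex, and
$\delta(v)=\delta$ if it goes to a small vertex with data $(\delta,I)$. In the
latter case let $j$ be the number of neighbours of $v$ that go to big vertices.
Their images lie in $I$. Given these images, the blob, $\delta$ and $|I|$, there
are at most $n^{\sigma(|I|-j)}$ choices of $I$. Charge to $v$ the factor
$n^{-s_\delta}$ from each of its $\deg v-j$ random edges. Summed over the
possible images, $v$ then contributes at most $n$ to the power
\begin{equation}\label{eq:vertex}
L(\Delta+1-\deg v)^2-L(\delta-\deg v)^2-(s_\delta-\sigma)(|I|-j)+2\kappa\ell .
\end{equation}
The sum of the first two terms vanishes for $\delta=\Delta+1$. It is largest for
$\delta=\min(\deg v,\Delta+1)$.

For a segment $P$, let $\ell_P$ be its length and $S_P$ its scope. Let
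$\eta_P=0$ if $|N(P)|\le r$, and $\eta_P=1$ otherwise. Let $o$ be the number of
heavy vertices outside $\Theta$. Define
\begin{align*}
\omega&=\sum_{v\text{ light}}L(\Delta+1-\deg v)^2
+\kappa\sum_{P}\big(\beta-\ell_P^2+2\ell_P|P|-|S_P|-(r+1)\eta_P\big),\\
\Phi&=|\cV|^{o}\,n^{\omega}\prod_{v\text{ heavy}}n^{h-11p(\chi^*(v))}.
\end{align*}

\begin{lemma}\label{lem:yes}
If $G$ has a $k$-clique, then with probability at least $1-f/n$ there are at
least $\Phi/f$ embeddings of $H$ into $\widehat G$.
\end{lemma}

\begin{proof}
Let $y_i\in V_i$ form a clique, with indices modulo $k$. The host vertices come
in groups with identical data. Reserve an almost equal share of every group for
each vertex of $H$, and consider the following maps, in which every vertex uses
its own share.

A heavy vertex $v$ goes to a big vertex of colour $\chi^*(v)$. Its value is
$(y_i,y_j)$ if $v$ is in cell $(i,j)$, and is arbitrary if $v$ is outside
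$\Theta$. By (L1), all scopes have admissible images. A segment $P$ goes to a
blob whose data are $\ell_P$, $\eta_P$ and the image of $S_P$. A vertex
$v\in P$ goes to a small vertex of this blob with $\delta=\deg v$ and with $I$
the image of the set of its heavy neighbours. These maps are injective, and the
computation of~(\ref{eq:vertex}) shows that their total weight is at least
$\Phi/f$.

Let $\Xi$ be the number of them that survive. A light vertex $v$ with $d_v$
light neighbours is placed in a group of at least $n^{s_{\deg v}d_v+L}$
vertices. Hence two independent uniformly chosen maps agree on a set $T$ of
light vertices with probability at most $f\prod_{v\in T}n^{-s_{\deg v}d_v-L}$.
If $T$ is exactly the set of light vertices on which they agree, then the random
edges they share are all present with probability at least
$\prod_{v\in T}n^{-s_{\deg v}d_v}$. Summing over $T$ gives
$\mathbb E[\Xi^2]\le(1+f/n)\,\mathbb E[\Xi]^2$, and Chebyshev's inequality
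applies.
\end{proof}

\begin{lemma}\label{lem:no}
If $G$ has no $k$-clique, then the total weight of all embeddings is at most
$f\Phi/n$.
\end{lemma}

\begin{proof}
A vertex $v$ is a \emph{defect} of an embedding if
$\delta(v)\ne\min(\deg v,\Delta+1)$, or if $|I|>j$ in the notation above. Let
$b$ be the sum of $1+\deg v$ over all defects. An edge link is \emph{intact} if
neither end is a defect. A segment is \emph{intact} if it neither contains nor
is adjacent to a defect. At most $b$ links are not intact.

Each component of the set of vertices sent to small vertices goes into a single
blob. Every intact segment is such a component. Every other component contains
or is adjacent to a defect, so there are at most $b$ of them. An intact segment
$P$ is \emph{optimal} if the data of its blob are $\ell_P$, $\eta_P$ and the
image of $S_P$. Let $J'$ consist of the links that are not intact and the intact
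segments that are not optimal. For heavy $v$, let $\chi(v)$ be the colour of its
image, or $\chi^*(v)$ if $v$ is a defect. The scope of a link outside $J'$ has
an admissible image, so $J(\chi)\subseteq J'$.

Fix all the numbers $\delta(v)$ and $|I|$, the numbers $\ell,\eta,|S|$ of each
component, and also $J'$ and $\chi$. There are $f$ ways to do so, and it
suffices to bound the weight for each.

\claim{1} Given the images of the heavy vertices that are not defects, the total
weight is at most $n^{\omega-L_0|J'|}$.

\pclaim{1} In the first three terms of~(\ref{eq:vertex}), a light defect loses
at least $L$ compared with $\omega$, since $s_\delta-\sigma\ge L$ for
$\delta\le\Delta$. A heavy defect loses at least $L(2\deg v-2\Delta-1)$. In both
cases the loss is at least $L(1+\deg v)/(2\Delta+2)$. The total loss is
therefore at least $(C'+L_0)b$.

Let $P$ be intact. Then $S$ contains the image of $N(P)$ if $\eta=0$, and the
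images of the heavy neighbours of the ends of $P$ if $\eta=1$. Suppose that $S$
has $x$ further members. The choice of the blob and the terms $2\kappa\ell$
of~(\ref{eq:vertex}) contribute the exponent at most
\[
\kappa\big(\beta-\ell^2+2\ell|P|-|S|-(r+1)\eta\big)+\sigma x .
\]
The integer $2\ell|P|-\ell^2$ has its unique maximum over $[R]$ at $\ell_P$. If
$|N(P)|>r$ then $\eta=0$ is impossible, and if $|N(P)|\le r$ then $\eta=1$ loses
at least $\kappa$. Each further member loses $\kappa-\sigma=L_0$. So an optimal
segment contributes its term in $\omega$, and any other intact segment at least
$L_0$ less.

Three contributions remain. At most $b$ light vertices go to big vertices, with
at most $n^\sigma$ choices each. At most $b$ components still need a blob, with
at most $n^{\sigma\bar r+\kappa\beta}$ choices each. Finally, the remaining
terms $2\kappa\ell$ can exceed their counterparts in $\omega$ only at heavy
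defects and on non-intact segments with fewer than $R$ vertices, so at no more
than $(R+1)b$ vertices. Together these add at most $C'b$ to the exponent. The
terms of $\omega$ that we have not used are nonnegative. \eclaim

Let $e=|Z(\chi)|+\bar r|J'|$.

\claim{2} We have $e\ge m$, and the values of the images of the heavy vertices
that are not defects can be chosen in at most $|\cV|^on^{10e}$ ways.

\pclaim{2} Call a vertex of $\Theta$ \emph{damaged} if it lies in $Z(\chi)$ or
in the scope of a link of $J'$. There are at most $e$ damaged vertices. An edge
of $\Theta$ with undamaged ends lies in a scope with admissible image, so its
role is respected.

Suppose that a $k\times k$ block of cells has no damaged vertex. Then its cell
$(i,j)$ has a single value $(y_i,z_j)$, and both the $y_i$ and the $z_j$ run
through all $k$ parts. Each $y_i$ is equal or adjacent to each $z_j$. As the
parts are independent, the $y_i$ form a clique, a contradiction. There are
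$k^2=m$ disjoint blocks, so $e\ge m$.

Each of the $m$ rows of cells is connected. Deleting the damaged vertices breaks
the rows into at most $m+3e$ pieces, and the first coordinate of the value is
constant on each piece. The same holds for the columns and the second
coordinate. The values on $\Theta$ can thus be chosen in at most
$n^{2(m+3e)+2e}\le n^{10e}$ ways. \eclaim

By the two claims, the weight is at most $\Phi$ times $n$ to the power
\[
10e-11\big(p(\chi)-p(\chi^*)\big)-L_0|J'|
\le 10e-11|Z(\chi)|+(11C-L_0)|J'|=-e,
\]
where the inequality is (L2). Since $e\ge1$, the lemma follows.
\end{proof}

\subsection{Walls and Constellations}\label{sec:easy}

\begin{lemma}\label{lem:walls}
If a hereditary class $\cH$ has arbitrarily large grids as induced minors, then
for some $C$ it contains a $(C,m)$-locked graph for every $m$.
\end{lemma}

\begin{proof}
Take $\Delta=2$, $r=0$ and $R=109$. A \emph{tripod} consists of a centre and
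three arms. Each arm passes through two \emph{marks}, and a pendant path is
attached to each mark. Form a cell by joining two tripods along an arm, and join
$m^2$ cells as in the hexagonal lattice, leaving the outer arms dangling. Let
all the paths between consecutive centres and marks, and all dangling ends, have
more than $R+1$ edges. Every large enough subdivided wall contains an induced
graph of this form, with any prescribed pendant lengths up to $R$. By
Theorem~\ref{thm:structure}(a), $\cH$ contains such a graph or its line graph.
Call it $H$. In the line graph each centre and each mark becomes a triangle.

Colour each heavy vertex by its position in its cell and the index of the cell
modulo $3$. With $\Theta=\Lambda(H)$ we get (L1). There are $108$ kinds of
marks, and we give their pendant segments the distinct lengths $1,\dots,108$.
All prices are $0$.

Consider a tripod that meets the scope of no link of $J(\chi)$. The vertices
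adjacent to its pendant segments are coloured correctly. In the wall, the centre
is then correct too, as only one colour is linked to those of the three nearest
marks. In the line graph, the other two vertices of the triangle of a mark have
colours that belong to this triangle. The segment between the two marks of an
arm forces the colours of its two neighbours, and hence those of the remaining
vertices of both triangles. The segments leading to the centre then force its
three colours. A tripod has at most $21$ heavy vertices and a scope meets at
most two tripods, so $|Z(\chi)|\le42|J(\chi)|$.
\end{proof}

\begin{lemma}\label{lem:const}
If a hereditary class $\cH$ excludes $K_{t,t}$ as a subgraph and contains
$(s,l)$-constellations for all $s,l$, then for some $C$ it contains a
$(C,m)$-locked graph for every $m$.
\end{lemma}

\begin{proof}
Take $\Delta=t+1$, $r=0$ and $R=10$. Choose a constellation with independent set
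$S$, where $s$ is large in terms of $m$ and $l$ is large in terms of $s$.
Discard the at most $t\binom st$ paths that contain a vertex with $t$ neighbours
in $S$. Every remaining path has at least $s/t$ vertices.

We now pick subpaths, each from a different path. For each $u\in S$ pick
$\Delta+1$ subpaths with $9$ vertices that start at a neighbour of $u$. For each
pair $u,v\in S$ pick a subpath from a neighbour of $u$ to a neighbour of $v$.
Assign distinct random vertices of $S$ to the points of $[m]^2$. With
probability $1-O_t(m^6/s)$, no chosen vertex is adjacent to a subpath of another
chosen vertex, or to an end of the subpath of a pair of other chosen vertices.
Fix such a choice.

Colour the chosen vertices with $1,\dots,9$ according to their indices modulo
$3$. Let $H$ be induced by them, by the subpaths of the pairs that are adjacent
in the grid, and by the first $\chi^*(u)$ vertices of each subpath of each
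chosen $u$. The heavy vertices are the chosen ones and $\Lambda(H)$ is the grid,
so (L1) holds. Every vertex of $Z(\chi)$ is the entire scope of a link of
$J(\chi)$. Hence (L2) holds with all prices $0$.
\end{proof}

\subsection{Gadgets}\label{sec:gadgets}

This subsection and the next two prove the following lemma.

\begin{lemma}\label{lem:main}
Let $\cH$ be a hereditary class of unbounded treewidth whose graphs have no
$K_{t,t}$ subgraph, and neither $K_{t,t}$ nor the $(t\times t)$-grid as an
induced minor. Then for some $C$ it contains a $(C,m)$-locked graph for every
$m$.
\end{lemma}

From now on a \emph{constant} depends only on $t$, and never on $m$.
Theorem~\ref{thm:sparse} applies to $\cH$. Let $d$ be the bound on the
out-degree that it provides, and put
\[
M=t(2d+1),\qquad \Delta=d+2M+2,\qquad r=2\Delta .
\]
Three further constants $\mu$, $q$ and $R$, with $q>\Delta$, are fixed in
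Section~\ref{sec:lock}. Their values do not depend on any of the choices made
before then. The constant $D$ is sufficiently large in terms of all of these.

By Theorem~\ref{thm:structure}(d), some $F\in\cH$ has a spanning subgraph
$\Sigma$ that is a subdivision of a wall as large as we wish, in which every
subdivided edge is an induced path of $F$ of length at least $2R$. Every vertex
therefore starts a path of $\Sigma$ on $R-1$ vertices that is induced in $F$.
Orient $F$ with out-degree at most $d$. Also order its vertices so that at most
$w$ vertices are weakly $5R$-reachable from any vertex, where $w$ depends on $R$
but not on $D$.

A set $Q$ of at most $M$ vertices is a \emph{core} if there are sets
$Y_1,\dots,Y_D$ in $F-Q$, pairwise at distance greater than $20R$ in $F-Q$, such
that every vertex of $Q$ has a neighbour in every $Y_i$. A \emph{hub} is a
vertex that belongs to a core.

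\begin{lemma}\label{lem:degree}
The degrees of the non-hubs of $F$ are bounded by a constant.
\end{lemma}

\begin{proof}
Let $v$ have very large degree. Theorem~\ref{thm:sparse}(c) gives a set $S$ of
bounded size and many neighbours $y_i$ of $v$ that are pairwise at distance
greater than $50MR$ in $F-S$. Necessarily $v\in S$. For $j\le20MR$, let $Q_i(j)$
be the set of vertices of $S$ with a neighbour in the ball of radius $j$ around
$y_i$ in $F-S$. By the pigeonhole principle, $D$ indices have the same sets
$Q_i(j)=Q(j)$ for all $j$.

The balls are connected and pairwise anticomplete, and $K_{t,t}$ is not an
induced minor, so $Q(j)$ has no $t$ independent vertices. As $F$ is
$(2d+1)$-colourable, $|Q(j)|\le M$. Hence $Q(j)=Q(j+20R)$ for some
$j\le20(M-1)R$. Let $Q=Q(j)$, and let the $Y_i$ be the balls of radius $j$. A
path of length at most $20R$ from $Y_i$ in $F-Q$ avoids $S$, because its first
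vertex in $S$ would belong to $Q(j+20R)$. So it cannot reach another ball, and
$Q$ is a core containing $v$.
\end{proof}

For each hub $z$ fix a core $Q(z)\ni z$ and its sets $Y_i$. From a neighbour of
$z$ in each $Y_i$, take a path $x_1\dots x_{R-1}$ of $\Sigma$ that is induced in
$F$. Since $\Sigma$ has maximum degree $3$, at most $M3^R$ of these paths meet
$Q(z)$, and we discard them. Each other path yields a \emph{gadget} of $z$.
\begin{itemize}
\item If $x_1$ is a hub, the gadget is the single vertex $s=x_1$. It is a
\emph{relay} of length $0$.
\item Otherwise, let $x_\ell$ be the first vertex adjacent to a hub
$s\notin Q(z)$, if there is one. The gadget is the path $x_1\dots x_\ell s$. It
is a \emph{relay} of length $\ell$, and $x_\ell$ is its \emph{tip}.
\item If there is no such vertex, the gadget is the whole path. It is called
\emph{plain}.
\end{itemize}
The only hub in a gadget is $s$. The \emph{body} of a gadget is $\{s\}$ in the
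first case and its set of non-hubs in the other two. Its \emph{support} consists
of its vertices, the neighbours of its non-hubs, and the out-neighbours of $s$,
except for those that lie in $Q(z)$.

The gadgets of $z$ are pairwise at distance greater than $18R$ in $F-Q(z)$.
Discard a gadget if the ball of radius $3R$ around it in $F-Q(z)$ contains a
vertex larger than $z$. Such a ball contains a vertex weakly $5R$-reachable from
$z$, so at most $w$ gadgets are lost. By the pigeonhole principle we may then
assume that all gadgets of $z$ are of the same kind and length, and that
corresponding vertices have the same neighbours in $Q(z)$. As $D$ is large, any
required constant number of gadgets remains.

We will have $R=(M+1)T+1$ for a constant $T$. For plain gadgets, the set of
neighbours of $x_1\dots x_\ell$ in $Q(z)$ grows with $\ell$. It is therefore
constant on some \emph{window} of $T$ consecutive values of $\ell$, and we cut
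the gadgets of $z$ at the last of these. For all kinds of gadgets, let the
\emph{kernel} $K(z)$ be the set of vertices of $Q(z)$ with a neighbour in the
body. It is the same for all gadgets of $z$, and it contains $z$.

Write $K^3(z)$ for the set of hubs reached from $z$ by passing three times to a
member of the kernel. Using $2M^3+1$ labels, choose a labelling $\alpha$ of the
hubs such that $\alpha(u)\ne\alpha(z)$ for $u\in K^3(z)\setminus\{z\}$. Put
\[
X(u)=\bigcap_{z:\,u\in K(z)}\alpha(K(z)),
\]
so that $\alpha(u)\in X(u)\subseteq\alpha(K(u))$. Call $u$ a \emph{twin} of $z$
if $u\in K(z)$ and $X(u)=X(z)$.

\begin{lemma}
Being twins is an equivalence relation.
\end{lemma}

\begin{proof}
Reflexivity is clear. If $u$ is a twin of $z$, then $\alpha(z)\in X(u)$, so some
member of $K(u)\subseteq K^3(z)$ has the label of $z$. This member is $z$, which
proves symmetry. If $u,v$ and $v,z$ are twins, then some member of
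$K(z)\subseteq K^3(u)$ has the label of $u$, and so $u\in K(z)$.
\end{proof}

We refer to the equivalence classes simply as \emph{classes}. The class $[z]$ is
contained in $K(z)$. Two gadgets \emph{clash} if their supports intersect or
meet a common class.

\begin{lemma}\label{lem:select}
One can select $2\mu q+3$ gadgets of every hub so that no two selected gadgets
clash.
\end{lemma}

\begin{proof}
The gadgets of a hub $u$ provide more than $M$ internally disjoint paths of
length at most $R$ to any twin of $u$. For any $z$, the interior of one of these
\emph{twin paths} avoids $Q(z)$. In particular, gadgets of the same hub do not
clash.

Process the hubs in decreasing order. Suppose that a gadget of $z$ clashes with
a gadget $g$ already selected for a hub $z'>z$. The two gadgets, their supports
and a twin path contain a $z$--$z'$ path of length at most $5R$. Its interior
lies in the two balls of radius $3R$, so $z'$ is its largest vertex. Hence at
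most $w$ hubs $z'$ are relevant to $z$.

We bound the number of gadgets of $z$ that clash with a given $g$. At most $M^2$
supports of gadgets of $z$ meet the class of a vertex of $Q(z)$. The non-hubs of
$g$ form a path outside $Q(z)$. So the part of the support of $g$ outside $Q(z)$
is covered by one ball of radius $R$ in $F-Q(z)$ and at most $d+1$ single
vertices. Each of these $d+2$ sets is within distance $R+1$ of at most one
gadget of $z$ in $F-Q(z)$. Thus $g$ clashes with at most $M^2+d+2$ gadgets of
$z$. In total at most $w(2\mu q+3)(M^2+d+2)$ gadgets of $z$ are unavailable, and
enough remain.
\end{proof}

From now on only the selected gadgets are considered.

\subsection{Wires}\label{sec:wires}

We next find a wall that keeps away from the gadgets. The first step, which
contracts bounded sets and passes to a subgraph of maximum degree $3$, follows
Korhonen~\cite{Korhonen}.

\begin{lemma}\label{lem:wires}
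If $\Sigma$ is large enough, we can discard three gadgets of every hub and find
in $F$ a subdivision $W$ of a wall of any prescribed size such that
\begin{enumerate}
\item[(W1)] the vertices of degree $3$ in $W$ are hubs;
\item[(W2)] no non-hub of $W$ lies in the support of a remaining gadget;
\item[(W3)] every edge of $F[V(W)]$ whose head is a non-hub belongs to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Sigma$, identify each hub $z$ with all the non-hubs in the supports of its
gadgets. These sets are disjoint and, by Lemma~\ref{lem:degree}, of bounded
size. The resulting graph thus has large treewidth, and contains a large
subdivided wall $\Sigma'$. At most three edges of $\Sigma'$ leave the set of
$z$. Discard three gadgets of $z$, chosen so that each of these edges starts at
$z$ or in the support of one of the three.

Let $F^-$ have all the vertices of $F$ except the non-hubs in the supports of
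the remaining gadgets. Among these vertices, keep the edges of $\Sigma$, the
edges whose head is a non-hub, and the edges of the paths formed by each hub and
its discarded gadgets. Then $F^-$ has bounded degree. A hub, its discarded
gadgets and the non-hubs in their supports form a connected set in $F^-$, and no
vertex is in more than two such sets. By Observation~\ref{obs:cong} applied to
$\Sigma'$, the treewidth of $F^-$ is large.

By Theorem~\ref{thm:structure}(b), $F^-$ has an induced subgraph $\Omega$ that
is a large subdivided wall or the line graph of one. Passing to a sparser wall,
we may assume that every edge is subdivided. Disjoint paths of the underlying
wall then give anticomplete induced paths of $\Omega$. Divide $\Omega$ in the
natural way into connected pieces whose contraction is a square grid, and give
each vertex the coordinates of its piece.

\claim{1} For every $\theta\ge2$, every sufficiently large square region of
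$\Omega$ contains an edge of $F$ whose ends differ by at least $\theta$ in some
coordinate.

\pclaim{1} Suppose not. Keep only the rows and columns of pieces whose index is
divisible by $10\theta$. Contract the pieces within distance $3\theta$ of each
crossing, and contract each remaining stretch. Two such sets that are not
consecutive along a row or column are at least $3\theta$ apart, so they are
anticomplete in $F$. This gives a subdivision of the $(t\times t)$-grid as an
induced minor of $F$, a contradiction. \eclaim

An edge as in Claim~1 is not in $F^-$, so its head is a hub. View the prescribed
wall as a set of rows joined by rungs, and let $\nu$ be the number of ends of
rungs. Let $\theta$ be large in terms of $\nu$. Apply Claim~1 to $2\nu$ regions
along the diagonal of $\Omega$ that are at least $\theta$ from each other in
both coordinates and far from the boundary. For $\nu$ of the resulting edges
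$x_ia_i$, with heads $a_i$, the ends are far apart in the same coordinate, say
the horizontal one. The horizontal coordinates of these $2\nu$ ends then differ
pairwise by at least $\theta$.

We want disjoint paths of two kinds: one through a prescribed sequence of the
$a_i$ for each row, and one from $x_i$ to $x_j$ for each rung $a_ia_j$. Place
$2\nu$ points on a line in the plane, in the horizontal order of the ends.
Disjoint arcs with the required incidences exist for any order of the points,
and they can be drawn to meet the line a number of times bounded in terms of
$\nu$. We let them cross the line at every interior meeting point. Replace each
meeting point by a vertical path of the wall that runs past all the regions. At
$a_i$ or $x_i$ this path passes through or ends in that vertex, as the arc does.
Replace the parts of the arcs above and below the line by nested horizontal
paths. There is room for all of this because $\theta$ is large.

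We obtain anticomplete induced paths of $F^-$. Together with the edges $x_ia_i$
they form $W$, and (W1)--(W3) hold.
\end{proof}

From now on each hub has exactly $2\mu q$ gadgets. The hubs $s$ at the ends of
relays are called \emph{protected}. By Lemma~\ref{lem:select}, each class has at
most one protected member.

Let $H_0$ be the subgraph of $F$ induced by $W$ and the gadgets of all hubs of
$F$. Each hub in $H_0$ has a neighbour in each of its gadgets, so it is heavy.
By (W1)--(W3), a non-hub of $W$ has at most two in-neighbours in $H_0$, so it is
light. The non-hubs of $W$ induce the paths between consecutive hubs of $W$,
which we call \emph{wires}. The non-hubs of a gadget are anticomplete to all
other non-hubs of $H_0$. Apart from the tip, they have degree at most $M+2$. A
tip may be light or heavy. Hence the light vertices induce disjoint paths, and
the links are
\begin{itemize}
\item the wires;
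\item the plain gadgets;
\item the bodies of relays of positive length, without the tip if it is heavy;
\item the edges between two hubs, or between a hub and a heavy tip.
\end{itemize}
A segment $P$ in a gadget of $z$ has at most $M+\Delta\le r$ neighbours. Its
scope is therefore $N(P)$, which lies in the union of $K(z)$ and the support.
All of this stays true if we delete wires or unprotected hubs.

Let $\Theta_0$ be the graph on the classes in which two distinct classes are
adjacent if they contain consecutive hubs of $W$. It has maximum degree at most
$3M$ and large treewidth. A link \emph{realises} an edge $AB$ of $\Theta_0$ if
its scope meets both $A$ and $B$. In $H_0$ every edge is realised. Delete wires
and unprotected hubs for as long as this remains so, and call the result $H$. A
deletion never removes another hub from the scope of a remaining segment, so we
have the following.
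\begin{enumerate}
\item[(M1)] Every wire of $H$ is the only link that realises some edge of
$\Theta_0$. We fix one such edge and call it the \emph{edge of the wire}.
\item[(M2)] For every unprotected hub $u$ of $H$ there is an edge $[u]B$ of
$\Theta_0$ such that the scope of every link realising it meets $[u]$ only in
$u$. We fix one such edge and call it the \emph{edge of $u$}.
\end{enumerate}

\begin{lemma}\label{lem:link}
$\Lambda(H)$ has an orientation whose out-degree is bounded in terms of $t$ and
$r$ alone. If $W$ is large enough, $\Lambda(H)$ contains an $m$-grid $\Theta$.
\end{lemma}

\begin{proof}
Contract every segment of $H$. The result has no $K_{2t+1}$, no induced
$K_{t,t}$ and no induced subdivision of the $(t\times t)$-grid. By
Theorem~\ref{thm:sparse}(b), it has an order in which at most $c_0=c_0(t)$
vertices are weakly $2$-reachable from any vertex. Let $u<v$ be adjacent in
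$\Lambda(H)$. Then either $v$ is weakly $2$-reachable from $u$, or $v$ is in the
scope of a segment that is. So $u$ has at most $c_0(r+1)$ larger neighbours.

The members of a class $[z]$ that are in $H$ lie in $K(z)$. If the gadgets of
$z$ are plain, these members form a clique in $\Lambda(H)$. Otherwise fix a
relay of $z$. They are then all adjacent in $\Lambda(H)$ to its tip if it has a
heavy tip, and to its hub $s$ if not. Observation~\ref{obs:cong} with $c=2$,
applied to $\Theta_0$ without its isolated vertices, shows that $\Lambda(H)$ has
large treewidth. It thus contains a large subdivided wall, and hence an
$m$-grid.
\end{proof}

\subsection{The Lock}\label{sec:lock}

We first show that a subgraph of bounded degree can be made recognisable.

\begin{lemma}\label{lem:tags}
Let $\Lambda$ have an orientation of out-degree at most $c$. Let $\Theta$ be a
subgraph of maximum degree at most $c$ whose ordered pairs of neighbours carry
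labels from a set of size $c$. Then the vertices can be given \emph{tags} from a
set whose size depends only on $c$, so that the tags of any two neighbours $u,v$
in $\Lambda$ are distinct, and determine whether $uv$ is in $\Theta$ and, if so,
the label of $(u,v)$.
\end{lemma}

\begin{proof}
Split $\Theta$ into $2c$ matchings. For each matching, contract it in $\Lambda$
and colour the result properly with $4c+1$ colours. The matching then consists
exactly of the monochromatic edges of $\Lambda$. The tag of $u$ lists its colour
for each matching, the label of its pair in that matching, and its colour in a
proper colouring of $\Lambda$.
\end{proof}

We apply this twice. Applied to $\Lambda(H)$ and $\Theta$, with the roles as
labels, it gives \emph{vertex tags}. For the second application, join two
classes if some scope meets both, and take the subgraph $\Theta_0$. Number the
members of each class that lie in $H$, and write $i(u)$ for the number of $u$.
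The label of $(A,B)$ says whether $AB$ is the edge of a wire, and gives $i(u)$
if $AB$ is the edge of some $u\in A$. This gives \emph{class tags}.

\paragraph*{Serials.} Put $c=1+d+(3M+1)(r+1)$ and $\mu=M(c+1)+1$. Give each
relay a \emph{serial} in $\mathbb Z_\mu$ and a \emph{bit}, so that among the
relays of one hub every combination occurs $q$ times. The \emph{carrier} of a
relay is its tip if it has a heavy tip, and its hub $s$ otherwise. A carrier
inherits the serial of its relay. The \emph{keeper} of the segment of a relay is
the carrier. The \emph{keepers} of a wire are the members of the two classes of
its edge. Thus every segment that is not plain has a keeper in its scope. Heavy
vertices \emph{name} serials by three rules.
\begin{enumerate}
\item[(N1)] A heavy vertex in the support of a relay names the serial of this
relay.
\item[(N2)] A heavy vertex names the serials of the carriers among its
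out-neighbours.
\item[(N3)] A keeper of a segment names its length modulo $\mu$ and the serials
of all carriers in its scope.
\end{enumerate}
No vertex names more than $c$ serials.

A heavy tip is adjacent in $H$ to at least $\Delta-M>M$ hubs in the support of
its relay. Choose $M+1$ of them as its \emph{guards}, and give them distinct
\emph{guard numbers} in $[M+1]$.

\paragraph*{Colours.} The \emph{record} of a heavy vertex states
\begin{itemize}
\item its vertex tag, the serials it names, and whether it is protected;
\item if it is the carrier of a relay of $z$: the sets $\alpha(K(z))$ and
$X(z)$, the serial and bit of the relay, its length modulo $\mu$, and whether
that length is $0$;
\item if it is the tip of a relay of $z$: the guard numbers that occur in
$K(z)$;
\item if it is a guard: its guard number and the record of its tip.
\end{itemize}
For a class $A$, let $a(A)$ consist of its class tag and the list of the records
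of its members in $H$, in their order. By Lemmas~\ref{lem:link}
and~\ref{lem:tags}, $a(A)$ ranges over a set $\mathcal A$ whose size depends
only on $t$, $d$, $M$, $r$ and $\mu$.

Each class gets a second entry $b(A)\in\mathcal A$. The \emph{message} of a
relay of $z$ is $a([z])$ if its bit is $0$, and $b([z])$ if its bit is $1$. We
require that $b(A)$ equal the message of the relay whose support meets $A$, if
there is one. There is at most one, so these equations can be solved by
following them from class to class. If the chain reaches no relay with bit $0$,
we use a fixed default entry.

The colour of a hub $u$ is
\[
\chi^*(u)=\big(X(u),\,a([u]),\,b([u]),\,i(u)\big).
\]
The colour of a heavy tip is its record together with the message of its relay.
A colour determines the record, and hence the vertex tag, so (L1) holds. It also
makes sense to say that a colour names a serial.

\paragraph*{Tests.} A \emph{test} is a tuple $(Y,X,j,a)$, where $X$ and $Y$ are
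sets of labels, $j$ is a bit, and $a\in\mathcal A$. A colour \emph{passes} it if
it is the colour $(X',a_0,a_1,i)$ of a hub, $X'\subseteq Y$, and $X'=X$ implies
$a_j=a$. Every hub $z$ of $F$ has the two tests
\[
\big(\alpha(K(z)),X(z),0,a([z])\big)\quad\text{and}\quad
\big(\alpha(K(z)),X(z),1,b([z])\big).
\]
By the definition of twins, $\chi^*(u)$ passes both for every $u\in K(z)$ in
$H$. A relay of $z$ is assigned the test of $z$ with the same bit. This test is
determined by the colour of the carrier.

Let $T$ be $\mu$ times the number of possible tests, and let $R=(M+1)T+1$. Let
each integer $\ell$ encode a test, in such a way that any $T$ consecutive
integers show every combination of a test and a residue modulo $\mu$. If the
gadgets of $z$ are plain, call a residue \emph{barred} for $z$ if it is the
length modulo $\mu$ of a relay whose carrier lies in $K(z)$. At most $M$
residues are barred. Shorten each gadget of $z$ to a length in its window that
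encodes a test of $z$ and whose residue is not barred. This residue is its
serial. We do so in such a way that each of the two tests occurs at least $q$
times with each serial that is not barred. No scope changes and every hub stays
heavy. We continue to write $H$ for the resulting graph, which belongs to $\cH$.

\begin{lemma}\label{lem:lock}
For a suitable constant $q$, there are bounded prices with which $H$ satisfies
(L2) for a constant $C$.
\end{lemma}

There are three steps. We show that a gadget without errors enforces its test,
that the links then tell the members of a class apart, and that the guards
determine the colour of a tip. The prices account for the errors that remain.

\begin{proof}
Fix $\chi$, and write $Z=Z(\chi)$ and $J=J(\chi)$. A link $\lambda\notin J$ has
a \emph{model}. This is a link $\lambda'$ of the same length, with a bijection
$u\mapsto u'$ between the scopes such that $\chi^*(u')=\chi(u)$. Below, kernels
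and supports are restricted to $V(H)$.

The \emph{links of a gadget} of $z$ are its segment, if any, and the edges from
its carrier to $K(z)$. A link belongs to at most two gadgets. A gadget is
\emph{sound} if none of its links is in $J$ and its support avoids $Z$.

\claim{1} Let $g$ be a sound gadget of $z$ whose serial is not named by
$\chi(u)$ for any $u\in K(z)$. Then $\chi(v)$ passes the test of $g$ for every
$v\in K(z)$.

\pclaim{1} Suppose first that $g$ is plain, so that its scope is $K(z)$. If its
model were not plain, a keeper in the scope of the model would name the serial
of $g$ by (N3). So the model is a plain gadget of the same length. It has the
same test, which $\chi^*(v')=\chi(v)$ passes.

Now let $g$ be a relay with carrier $y$. Choose a link $\lambda$ of $g$ whose
scope contains $y$ and $v$, taking the segment if $g$ has a light tip. Let
$\lambda'$ be its model. As $y\notin Z$, the vertex $y'$ is the carrier of a
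relay $g'$ of some hub $z'$. It has the same serial, test and length modulo
$\mu$ as $g$, and it has length $0$, a light tip or a heavy tip as $g$ does. It
suffices to show that $v'\in K(z')$. Since $v'$ does not name the serial of
$g'$, rules (N1) and (N2) show that $v'$ is neither in the support of $g'$ nor
an in-neighbour of $y'$.

If $\lambda$ is an edge, then $y'$ lies in the body of $g'$ and $v'$ is an
out-neighbour of $y'$ outside the support. So $v'\in K(z')$. If $\lambda$ is a
segment, it suffices to show that $\lambda'$ is the segment of $g'$. This is
clear if $y'$ is a heavy tip, which is adjacent to no other segment. Otherwise
$\lambda$ is the whole body of $g$, and we rule out the three alternatives.

\smallskip\noindent{\sc Case 1.} $\lambda'$ is plain. Then $y'$ lies in its
kernel, and the length of $\lambda'$ is that of $g'$ modulo $\mu$. But this
residue is barred.

\smallskip\noindent{\sc Case 2.} $\lambda'$ is the segment of another relay. Its
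carrier is $u'$ for some $u\ne y$ in the scope of $\lambda$, and it names the
serial of $g$ by (N3). Hence $u\notin K(z)$, so $u$ is in the support of $g$ and
is coloured correctly. Then $u$ is a carrier. But $y$ is the only carrier in
this support.

\smallskip\noindent{\sc Case 3.} $\lambda'$ is a wire. Its scope contains
keepers $u_1',u_2'$ from the two classes of its edge, and they name the serial
of $g$. As in Case~2, $u_1$ and $u_2$ are coloured correctly. Their class tags
show that $[u_1][u_2]$ is the edge of a wire. But $\lambda$ realises this edge
and is not a wire, contrary to (M1). \eclaim

Call a hub of $F$ \emph{faulty} if at least $q$ of its gadgets are not sound,
and let $Z_0$ be the union of the kernels of the faulty hubs. As the supports
are disjoint,
\begin{equation}\label{eq:faulty}
|Z_0|\le M(|Z|+2|J|)/q .
\end{equation}
For any $z$, at most $M(c+1)<\mu$ serials are barred or named by a colour on
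$K(z)$. If $z$ is not faulty, Claim~1 therefore applies to a gadget for each of
its two tests.

Let $v\notin Z_0$ be a hub of $H$. Then $\chi(v)$ passes the tests of every $z$
with $v\in K(z)$. So it is the colour of a hub, and its first entry $X'$ is a
subset of $X(v)$. If $X'=X(v)$, the tests of $v$ itself show that the first
three entries of $\chi(v)$ are correct. Hence $Z\setminus Z_0$ splits into five
sets:
\begin{itemize}
\item $Z_1$, the hubs with $X'\subsetneq X(v)$;
\item $Z_2$ and $Z_3$, the protected and the unprotected hubs for which only the
last entry is wrong;
\item $Z_4$ and $Z_5$, the tips that have the colour of a hub and of a tip,
respectively.
\end{itemize}

\claim{2} $|Z_3|\le c_1(|Z_0|+|Z_1|+|J|)$, where $c_1=3M^2+r$.

\pclaim{2} Let $u\in Z_3$, let $[u]B$ be the edge of $u$, and let $\lambda$
realise it. By (M2), the scope of $\lambda$ contains $u$ and some $v\in B$.
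Suppose that $\lambda\notin J$ and $v\notin Z_0\cup Z_1$. In the model of
$\lambda$, the classes $[u']$ and $[v']$ then have the same tags as $[u]$ and
$B$. So $[u'][v']$ is the edge of the member of $[u']$ with number $i(u)$. The
model realises this edge, so $i(u')=i(u)$ by (M2). This contradicts $u\in Z_3$.
Thus $\lambda\in J$ or $v\in Z_0\cup Z_1$. A link accounts for at most $r$
vertices $u$, and a vertex $v$ for at most $3M^2$. \eclaim

\claim{3} $|Z_5|\le|Z_0|+|Z_1|+|Z_2|+|Z_3|+|J|$.

\pclaim{3} Let $x\in Z_5$. The colour $\chi(x)$ lists at most $M$ guard numbers,
so $x$ has a guard $u$ whose number is not listed. Suppose that $u\notin Z$ and
$xu\notin J$. In the model, $x'$ is a heavy tip and $u'$ is a guard adjacent to
it. The number of $u'$ is not listed, so $u'$ is outside the kernel of the relay
of $x'$. It thus lies in the support of this relay, and is a guard of $x'$. The
colour of a guard determines the record of its tip and the message of its relay.
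Hence $\chi(x)=\chi^*(x')=\chi^*(x)$, a contradiction. So $u\in Z$ or $xu\in J$,
and distinct tips have distinct guards. \eclaim

Let $p_0$ be $0$ on the colours of tips. On the colour of a hub with first entry
$X$, let it be $(2c_1+2)(M+1-|X|)$, plus $1$ if the hub is unprotected. Let
$c_2=(2c_1+2)M+1$, an upper bound on $p_0$, and let
$\pi=p_0(\chi)-p_0(\chi^*)$. A class has at most one protected member, so
\begin{align*}
\pi&\ge(2c_1+1)|Z_1|+|Z_2|-|Z_3|+|Z_4|-c_2|Z_0|\\
&\ge|Z_1|+|Z_2|+|Z_3|+|Z_4|-(2c_1+c_2)(|Z_0|+|J|),
\end{align*}
where the second line uses Claim~2. By Claim~3,
\[
|Z|\le2\big(|Z_0|+\dots+|Z_4|\big)+|J|\le2\pi+c_3(|Z_0|+|J|),
\]
where $c_3=4c_1+2c_2+2$. Take $q=2Mc_3$, which exceeds $\Delta$.
Then~(\ref{eq:faulty}) gives $|Z|\le4\pi+(2c_3+2)|J|$. This is (L2) for
$p=4p_0$.
\end{proof}

None of the constants depends on $m$, so Lemma~\ref{lem:main} is proved.

\subsection{Putting Everything Together}\label{sec:end}

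\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\cH$ has unbounded treewidth and that $\Sub(\cH)$ is weakly
approximable, within a factor $g(H)$.

Assume first that every $K_{t,t}$ is a subgraph of a member of $\cH$. By
Ramsey's theorem, $\cH$ then contains all cliques or all bicliques. An
approximation within any factor tells whether the count is zero. This gives a
randomised fixed-parameter algorithm for detecting cliques or bicliques, and
both problems are W[1]-hard~\cite{FHRV,Lin}.

Otherwise $\cH$ excludes some $K_{t,t}$ as a subgraph. If it has arbitrarily
large grids as induced minors, we apply Lemma~\ref{lem:walls}. If it does not,
but has arbitrarily large bicliques as induced minors, we apply
Theorem~\ref{thm:structure}(c) and Lemma~\ref{lem:const}. In the remaining case
we increase $t$ and apply Lemma~\ref{lem:main}. In each case there is $C$ such
that $\cH$ contains a $(C,m)$-locked graph for every $m$.

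Given an instance of \textsc{Multicoloured Clique}, enumerate $\cH$ until a
$(C,k^2)$-locked graph $H$ appears. Compute $\Phi$ and sample $\widehat G$. If
$G$ has a $k$-clique, then by Lemma~\ref{lem:yes} there are at least $\Phi/f$
embeddings with probability at least $1-f/n$. If it has none, then by
Lemma~\ref{lem:no} and Markov's inequality there are at most $\Phi/\sqrt n$
embeddings with probability at least $1-f/\sqrt n$. Once $n$ is large in terms
of $f$ and $g(H)$, the approximation algorithm separates these two cases with
probability at least $2/3$. The exponent of $n$ in the running time does not
depend on $k$. So \textsc{Multicoloured Clique} has a randomised fixed-parameter
algorithm, contrary to our assumption.
\end{proof}

\section{Conclusions}

Together with~\cite{CM}, Theorem~\ref{thm:main} divides the recursively
enumerable hereditary classes into three groups. Copies can be counted exactly
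if the vertex-cover number is bounded. They can be counted only approximately if
it is unbounded but the treewidth is bounded. In all other cases they cannot be
counted even approximately.

We have not settled the question for classes that are not hereditary. The
reduction of Sections~\ref{sec:host} and~\ref{sec:weights} uses no closure
property, so it applies to every recursively enumerable class that contains
$(C,m)$-locked graphs for a fixed $C$ and all $m$. Heredity is needed to find
such graphs, and to extract cliques or bicliques in the dense case.

\end{document}
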